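\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bbQ{\mathbb{Q}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bfy{\mathbf{y}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calF{\mathcal{F}}
\def\calP{\mathcal{P}}
\def\frakd{\mathfrak{d}}
\def\frakD{\mathfrak{D}}
\def\frakg{\mathfrak{g}}
\def\frakp{\mathfrak{p}}
\def\rmid{\mathrm{id}}
\def\tL{\tilde L}

\begin{document}

\title[Dilogarithm identities by telescoping]{Dilogarithm identities in cluster scattering diagrams by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakanishi attached a dilogarithm identity to each loop in a cluster scattering diagram and proved that it is reducible by the pentagon identity. We give short algebraic proofs of both theorems. The identity becomes a telescoping sum once the structure group acts on one more variable. The reducibility follows from an induction on commutators in which no scattering diagram appears.
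\end{abstract}

\maketitle

\section{Introduction}

Gross, Hacking, Keel, and Kontsevich \cite{GHKK} encoded the mutations of a cluster algebra in a \emph{cluster scattering diagram} (CSD). The walls of a CSD carry powers of \emph{dilogarithm elements} $\Psi[n]$ of a group $G$, the \emph{structure group}, and the product of these powers along any loop is the identity. In \cite{N24}, Nakanishi defined $y$-variables on the walls and proved two theorems about them.
\begin{itemize}
\item[(a).] The weighted sum of the modified Rogers dilogarithms $\tL$ of the $y$-variables met along a loop is zero \cite[Theorem 3.6]{N24}. This \emph{dilogarithm identity} (DI) may have infinitely many terms. It generalizes the DI for a period of a cluster pattern \cite{N11}.
\item[(b).] One passes between this DI and a trivial identity by possibly infinitely many applications of the pentagon identity \cite[Theorem 4.6]{N24}.
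\end{itemize}

Two methods of proof are given in \cite{N24} and in the later monograph \cite[Chapter 9]{N25}. The first proves (a) by classical mechanics. It requires canonical coordinates, a variational formula on a restricted phase space, an estimate of the truncation error, and the evaluation of a constant of integration. Singular exchange matrices are treated separately. The second method proves (b), and hence (a). It rests on the ordering lemma \cite[Proposition III.5.4]{N23} and on the construction of a CSD joint by joint in \cite[Appendix C.3]{GHKK}.

In this paper we prove (a) and (b) in full generality without these tools. For (a), we adjoin a variable $w$ and let the generators $X_n$ of the Lie algebra of $G$ act on it by
\begin{align}
\label{eq:intro}
X_n(w)=y^n\bigl(1-\tfrac12\log y^n\bigr).
\end{align}
A two-line calculation shows that this respects the Lie bracket, and exponentiation gives
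\begin{align*}
\Psi[n]^c(w)=w+c\,\tL(y^n).
\end{align*}
The DI then says that the identity element of $G$ fixes $w$. This proves the first theorem (Theorem \ref{thm:DI}).

For (b), we show that, up to any given degree, every relation among powers of dilogarithm elements with suitably integral exponents follows from the pentagon and commutative relations (Theorem \ref{thm:pres}). The relation need not come from a loop. The same telescoping sum, with a formal symbol in place of $\tL$, then proves the second theorem (Theorem \ref{thm:red}).

The following remarks describe the closest earlier work and the ideas that we borrow.

(i). A coordinate which is shifted by the Rogers dilogarithm under wall-crossing was introduced by Alexandrov, Persson, and Pioline \cite{APP} in contact geometry. They obtain the consistency of the shifts from the semiclassical limit of the motivic wall-crossing formula. Related descriptions of the dilogarithm, as a generating function or a Lagrangian, are found in \cite{FG, GNR, Ionas}. The formula \eqref{eq:intro} is an instance of the classical lift of Hamiltonian vector fields used in prequantization \cite{Kostant}; see Remark \ref{rem:lift}. Our contribution to (a) is to make this lift on the Lie algebra of $G$ itself. Then every relation in $G$ lifts automatically, including infinite ones and those for degenerate forms.

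(ii). Section \ref{sec:red} adapts two devices from the proofs of positivity in \cite[Appendix C.3]{GHKK} and \cite[\S III.5]{N23}. One is the change of lattice, for which see also \cite{GPS, Akagi}. The other is the use of $x$-variables to detect the integrality of exponents. We combine them with the commutator collection of Hall \cite{Hall}. Since we sort the factors by degree instead of by slope and do not keep track of signs, the argument works directly in any rank.

\section{Cluster scattering diagrams}

This section fixes the setting, which is that of \cite{N24}.

\subsection{Structure group}
Let $N$ be a lattice with basis $e_1,\dots,e_r$, and put $N_\bbQ=N\otimes\bbQ$ and $M_\bbR=\mathrm{Hom}(N,\bbR)$. Let $N^\circ$ be the sublattice with basis $\delta_1e_1,\dots,\delta_re_r$, where the $\delta_i$ are positive integers. We fix a skew-symmetric bilinear form $\{\cdot,\cdot\}$ on $N_\bbQ$, possibly degenerate, such that $\{N^\circ,N\}\subset\bbZ$. Let $N^+$ be the set of nonzero vectors of $N$ with nonnegative coordinates, and let $\deg$ be the sum of the coordinates. For $n\in N^+$, we write $\delta(n)$ for the least positive rational number with $\delta(n)n\in N^\circ$.

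Consider the Lie algebra
\begin{align*}
\widehat\frakg=\prod_{n\in N^+}\bbQ X_n,
\qquad
[X_n,X_m]=\{n,m\}X_{n+m}.
\end{align*}
The \emph{structure group} is $G=\exp(\widehat\frakg)$ with the Baker--Campbell--Hausdorff product. The elements $\exp X$ such that $X$ has no term of degree $\leq\ell$ form a normal subgroup $G^{>\ell}$, and $G$ is the inverse limit of the groups $G^{\leq\ell}=G/G^{>\ell}$.

\subsection{$y$-representation}
Let $\bbQ[[\bfy]]=\bbQ[[y_1,\dots,y_r]]$, with monomials written as $y^n$ so that $y_i=y^{e_i}$. Let $\calF^{>\ell}$ be the ideal of the series with no term of degree $\leq\ell$. The formula
\begin{align}
\label{eq:Xy}
X_n(y^k)=\{n,k\}y^{n+k}
\end{align}
defines an action of $\widehat\frakg$ on $\bbQ[[\bfy]]$ by continuous derivations, because
\begin{align*}
\{m,k\}\{n,m+k\}-\{n,k\}\{m,n+k\}=\{n,m\}\{n+m,k\}.
\end{align*}
These derivations raise the degree. Hence they exponentiate to an action of $G$ by continuous algebra automorphisms, the \emph{$y$-representation}.

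\subsection{Dilogarithm elements and pentagon relation}
For $n\in N^+$ and $c\in\bbQ$, the $c$th power of the \emph{dilogarithm element} $\Psi[n]$ is
\begin{align*}
\Psi[n]^c=\exp(c\,\xi_n),
\qquad
\xi_n=\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j^2}X_{jn}.
\end{align*}
We have $\xi_n(y^k)=\{n,k\}y^k\log(1+y^n)$, and in particular $\xi_n(y^n)=0$. Therefore
\begin{align}
\label{eq:mut}
\Psi[n]^c(y^k)=y^k(1+y^n)^{\{cn,k\}}.
\end{align}

The rest of this subsection is not needed for Theorem \ref{thm:DI}. Given a linear map $\phi\colon N_\bbQ\to\bbQ$, extend the form to $N\oplus\bbZ e_0$ by $\{n,e_0\}=\phi(n)$, and put $x=y^{e_0}$. Then \eqref{eq:Xy} defines an action of $G$ on $\bbQ[x][[\bfy]]$, and \eqref{eq:mut} becomes
\begin{align}
\label{eq:x}
\Psi[n]^c(xy^k)=xy^k(1+y^n)^{\phi(cn)+\{cn,k\}}.
\end{align}

The following relations are well known \cite{GHKK, N23}. We include the verification.

\begin{prop}
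\label{prop:pent}
Let $n_1,n_2\in N^+$ and $c=\{n_2,n_1\}$. If $c=0$, all powers of $\Psi[n_1]$ and $\Psi[n_2]$ commute. If $c\neq0$, then
\begin{align}
\label{eq:pent}
\Psi[n_2]^{1/c}\Psi[n_1]^{1/c}=\Psi[n_1]^{1/c}\Psi[n_1+n_2]^{1/c}\Psi[n_2]^{1/c}.
\end{align}
\end{prop}

\begin{proof}
If $c=0$, then $[\xi_{n_1},\xi_{n_2}]=0$. Let $c\neq0$, and take $\phi=\deg$. The terms of lowest degree show that $(\exp X)(x)\neq x$ for $X\neq0$. So it suffices to compare the two sides on $x$. Write \eqref{eq:pent} as $BA=ACB$, and put $u=y^{n_1}$, $v=y^{n_2}$, $\alpha=\phi(n_1)/c$, $\beta=\phi(n_2)/c$. The three elements act by
\begin{align}
\label{eq:ABC}
\begin{split}
A&\colon(u,v,x)\mapsto\bigl(u,\ v(1+u)^{-1},\ x(1+u)^\alpha\bigr),\\
B&\colon(u,v,x)\mapsto\bigl(u(1+v),\ v,\ x(1+v)^\beta\bigr),\\
C&\colon(u,v,x)\mapsto\bigl(u(1+uv),\ v(1+uv)^{-1},\ x(1+uv)^{\alpha+\beta}\bigr).
\end{split}
\end{align}
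Thus $CB(x)=x(1+uv)^\alpha(1+v+uv)^\beta$, and
\[
ACB(x)=x(1+u+uv)^\alpha(1+v)^\beta=BA(x).\qedhere
\]
\end{proof}

\subsection{Scattering diagrams and loops}
A \emph{wall} $(\frakd,g)_n$ consists of a primitive vector $n\in N^+$, a cone $\frakd\subset n^\perp$ of codimension one in $M_\bbR$, and a \emph{wall element} $g$ in $G_n^\parallel=\exp(\prod_{j\geq1}\bbQ X_{jn})$. A \emph{scattering diagram} $\frakD$ is a collection of walls in which, for each $\ell$, all but finitely many wall elements lie in $G^{>\ell}$. Its singular locus $\mathrm{Sing}(\frakD)$ is the union of the boundaries of the cones and of their pairwise intersections of codimension two.

A smooth curve $\gamma$ is \emph{weakly admissible} if it avoids $\mathrm{Sing}(\frakD)$ and meets the walls transversally. It is \emph{admissible} if, moreover, its end points lie on no wall. A crossing of $(\frakd,g)_n$ has the sign $\epsilon=1$ if $\langle n,\gamma'\rangle<0$, and $\epsilon=-1$ otherwise. The \emph{path-ordered product} $\frakp_\gamma\in G$ is the product of the elements $g^\epsilon$ over all crossings, with later crossings on the left and the end points ignored. Modulo each $G^{>\ell}$ it is a finite product. The diagram is \emph{consistent} if $\frakp_\gamma=\rmid$ for every admissible loop $\gamma$.

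A \emph{CSD} is a consistent scattering diagram whose incoming walls, namely those with $\{\cdot,n\}\in\frakd$, are exactly $(e_i^\perp,\Psi[e_i]^{\delta_i})_{e_i}$ for $i=1,\dots,r$. The theorems of \cite{N24} are stated for a \emph{positive realization} of a CSD, in which each wall element has the form
\begin{align}
\label{eq:wall}
\Psi[tn]^{s\delta(tn)}\qquad(t,s\in\bbZ_{>0}).
\end{align}
Such a realization exists by \cite[Theorems 1.12 and 1.13]{GHKK}. From now on, $\frakD$ is \emph{any} consistent scattering diagram with wall elements of the form \eqref{eq:wall}. We use neither the condition on incoming walls nor the sign of $s$.

Let $\gamma$ be an admissible loop. We index its crossings by a totally ordered set $J$ in the order of time, ordering simultaneous crossings arbitrarily. Suppose that the crossing $a\in J$ occurs at the point $z_a$, with sign $\epsilon_a$ and wall element $\Psi[t_an_a]^{s_a\delta(t_an_a)}$. With the abbreviations
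\begin{align}
\label{eq:mc}
m_a=t_an_a,\qquad c_a=\epsilon_as_a\delta(t_an_a),
\end{align}
the path-ordered product $\frakp_\gamma$ is
\begin{align}
\label{eq:prod}
g=\prod_{a\in J}^{\leftarrow}\Psi[m_a]^{c_a}.
\end{align}
More generally, \eqref{eq:prod} makes sense for any totally ordered family of pairs $(m_a,c_a)\in N^+\times\bbQ$ such that each set $J_\ell=\{a\in J\mid\deg m_a\leq\ell\}$ is finite. We write $g_{<a}$ for the subproduct over the indices less than $a$.

\section{Dilogarithm identities for loops}

\subsection{$y$-variables on walls}
Let $\calC^+\subset M_\bbR$ be the cone defined by $\langle e_i,z\rangle\geq0$ for all $i$. Its interior meets no wall.

\begin{defn}[{\cite[Definition 3.1]{N24}}]
Let $z\notin\mathrm{Sing}(\frakD)$ be a point of a wall with the element \eqref{eq:wall}. The \emph{$y$-variable} at $z$ with $c$-vector $tn$ is
\begin{align*}
y_z[tn]=\frakp_{\gamma_z}(y^{tn}),
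\end{align*}
where $\gamma_z$ is a weakly admissible curve from $z$ to the interior of $\calC^+$.
\end{defn}

All walls through $z$ have their elements in $G_n^\parallel$, and this group fixes $y^{tn}$. By consistency, another choice of $\gamma_z$ changes $\frakp_{\gamma_z}$ only by a right factor in $G_n^\parallel$, so it gives the same $y_z[tn]$.

For the loop $\gamma$ above, let $h$ be the path-ordered product along an admissible curve from the base point of $\gamma$ to the interior of $\calC^+$. We may take $\gamma_{z_a}$ to run backward along $\gamma$ to the base point and then along this curve. The factors of $g_{<a}$ crossed at the same time as $a$ fix $y^{m_a}$. Hence
\begin{align}
\label{eq:ya}
y_{z_a}[m_a]=h\,g_{<a}^{-1}(y^{m_a}).
\end{align}

\subsection{Modified Rogers dilogarithm}
Let $\log y_1,\dots,\log y_r$ be indeterminates, and put $\log y^k=\sum_ik_i\log y_i$ for $k=\sum_ik_ie_i$. The DIs take place in the space of \emph{formal Puiseux series with log factor},
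\begin{align*}
\calF_{\log}=\bbQ[[\bfy]]\oplus\bigoplus_{i=1}^r(\log y_i)\,\bbQ[[\bfy]].
\end{align*}
We put $\calF_{\log}^{>\ell}=\calF^{>\ell}\calF_{\log}$. The set
\begin{align*}
U=\{y^nf\mid n\in N^+,\ f\in1+\calF^{>0}\}
\end{align*}
is stable under $G$, and the action preserves the leading monomial $y^n$. For $Y=y^nf\in U$, let $\log Y=\log y^n+\log f$. The \emph{modified Rogers dilogarithm} of $Y$ is
\begin{align}
\label{eq:L}
\begin{split}
\tL(Y)&=-\mathrm{Li}_2(-Y)-\frac12\log Y\log(1+Y)\\
&=\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j^2}\,Y^j\Bigl(1-\frac j2\log Y\Bigr)\in\calF_{\log}.
\end{split}
\end{align}
It lies in $\calF_{\log}^{>\ell}$ if $\deg n>\ell$.

\subsection{Dilogarithm identity as a telescoping sum}
Here is the first theorem.

\begin{thm}[{\cite[Theorems 3.4 and 3.6]{N24}}]
\label{thm:DI}
For every admissible loop $\gamma$ for $\frakD$, we have
\begin{align}
\label{eq:DI}
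\sum_{a\in J}\epsilon_as_a\delta(t_an_a)\,\tL(y_{z_a}[t_an_a])=0
\end{align}
in $\calF_{\log}$. Equivalently, for every $\ell$ the sum over $J_\ell$ lies in $\calF_{\log}^{>\ell}$.
\end{thm}

To prove it, we take one more indeterminate $w$ and work in the algebra
\begin{align*}
\calA=\bbQ[\log y_1,\dots,\log y_r,w][[\bfy]]\supset\calF_{\log}.
\end{align*}
Degrees in $\calA$ refer to $\bfy$ only. We extend \eqref{eq:Xy} to a continuous derivation of $\calA$ by
\begin{align}
\label{eq:ext}
X_n(\log y^k)=\{n,k\}y^n,
\qquad
X_n(w)=y^n\bigl(1-\tfrac12\log y^n\bigr).
\end{align}

\begin{lem}
\label{lem:w}
The formulas \eqref{eq:ext} extend the $y$-representation to an action of $G$ on $\calA$ by continuous algebra automorphisms. This action satisfies
\begin{align}
\label{eq:shift}
\Psi[n]^c(w)&=w+c\,\tL(y^n),\\
\label{eq:equiv}
g(\tL(Y))&=\tL(g(Y))\qquad(g\in G,\ Y\in U).
\end{align}
\end{lem}

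\begin{proof}
Both sides of $[X_n,X_m]=\{n,m\}X_{n+m}$ are continuous derivations, and they agree on $\bbQ[[\bfy]]$. Both send $\log y^k$ to $\{n,m\}\{n+m,k\}y^{n+m}$. On $w$ we have
\begin{align*}
X_nX_m(w)&=\tfrac12\{n,m\}\,y^{n+m}(1-\log y^m),\\
[X_n,X_m](w)&=\tfrac12\{n,m\}\,y^{n+m}(2-\log y^m-\log y^n)=\{n,m\}X_{n+m}(w).
\end{align*}
So $\widehat\frakg$ acts on $\calA$. Since $X_n$ raises the degree by $\deg n$, the action exponentiates to $G$.

By \eqref{eq:L} and \eqref{eq:ext}, we have $\xi_n(w)=\tL(y^n)$. Since $\xi_n$ annihilates $y^n$ and $\log y^n$, we also have $\xi_n^2(w)=0$. This gives \eqref{eq:shift}.

Finally, \eqref{eq:Xy} and \eqref{eq:ext} give $X(\log Y)=X(Y)/Y$ for $X\in\widehat\frakg$ and $Y\in U$. Thus $e^{tX}(\log Y)$ and $\log e^{tX}(Y)$, whose coefficients are polynomials in $t$, have the same derivative $e^{tX}(X(Y)/Y)$. They agree at $t=0$, so they are equal. This gives \eqref{eq:equiv}.
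\end{proof}

\begin{prop}
\label{prop:tele}
For any product $g$ of the form \eqref{eq:prod}, we have
\begin{align}
\label{eq:tele}
\sum_{a\in J}c_a\,\tL\bigl(g_{<a}^{-1}(y^{m_a})\bigr)=w-g^{-1}(w).
\end{align}
\end{prop}

\begin{proof}
Put $g_{\leq a}=\Psi[m_a]^{c_a}g_{<a}$. By Lemma \ref{lem:w},
\begin{align}
\label{eq:step}
c_a\,\tL\bigl(g_{<a}^{-1}(y^{m_a})\bigr)
=g_{<a}^{-1}\bigl(w-\Psi[m_a]^{-c_a}(w)\bigr)
=g_{<a}^{-1}(w)-g_{\leq a}^{-1}(w).
\end{align}
Modulo terms of degree greater than $\ell$, the group $G^{>\ell}$ acts trivially on $\calA$. So only the finitely many indices in $J_\ell$ contribute, and the sum of \eqref{eq:step} telescopes to $w-g^{-1}(w)$. This holds for every $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DI}]
For $g=\frakp_\gamma=\rmid$, the right side of \eqref{eq:tele} is zero. Apply $h$ to the left side, and use \eqref{eq:equiv} and \eqref{eq:ya}.
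\end{proof}

\begin{rem}
\label{rem:lift}
The derivation \eqref{eq:Xy} is the Hamiltonian vector field of $y^n$ for the log-canonical Poisson bracket. The formula \eqref{eq:ext} adds to the vector field of a Hamiltonian $f$ the term
\begin{align*}
\Bigl(f-\frac12\sum_{i=1}^r(\log y_i)\,y_i\frac{\partial f}{\partial y_i}\Bigr)\frac{\partial}{\partial w}.
\end{align*}
When the form is nondegenerate, this is the prequantization lift, and $w$ plays the role of the action integral in \cite{GNR, N24}. The added term does not involve the form or its inverse, which is why the degenerate case needs no separate treatment.
\end{rem}

\section{Reduction by pentagon relation and pentagon identity}
\label{sec:red}

As in the proofs of \cite[Theorems 4.4 and 4.6]{N24}, a reduction in \emph{possibly infinitely many steps} means that, for every $\ell$, finitely many steps suffice when terms of degree greater than $\ell$ are neglected. We fix $\ell$ throughout this section.

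\subsection{Reduction of relations in the structure group}
Let $H$ be the abstract group generated by \emph{letters} $[n]^a$ ($n\in N^+$, $a\in\bbQ$) subject to the relations
\begin{alignat}{2}
\label{eq:R1}
[n]^a[n]^b&=[n]^{a+b},\\
\label{eq:R2}
[n]^a&=1&\qquad&(\deg n>\ell),\\
\label{eq:R3}
[n_2]^b[n_1]^a&=[n_1]^a[n_2]^b&&(\{n_2,n_1\}=0),\\
\label{eq:R4}
[n_2]^{1/c}[n_1]^{1/c}&=[n_1]^{1/c}[n_1+n_2]^{1/c}[n_2]^{1/c}&&(\{n_2,n_1\}=c\neq0).
\end{alignat}
We call $n$ the \emph{vector} of the letter $[n]^a$. By Proposition \ref{prop:pent}, there is a homomorphism $\pi\colon H\to G^{\leq\ell}$ with $\pi([n]^a)=\Psi[n]^a$. A relation among dilogarithm elements is reducible at degree $\ell$ by the commutative and pentagon relations precisely when it already holds in $H$.

\begin{defn}[Integral letter]
By a \emph{lattice} we mean a finitely generated subgroup $\Lambda\subset N_\bbQ$ of any rank. A letter $[n]^a$ is \emph{$\Lambda$-integral} if
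\begin{align*}
an\in\Lambda\quad\text{and}\quad\{\Lambda,n\}\subset\bbZ.
\end{align*}
For $S\subset N^+$, let $H(\Lambda,S)$ be the subgroup of $H$ generated by the $\Lambda$-integral letters with vectors in $S$.
\end{defn}

The inverse of a $\Lambda$-integral letter is $\Lambda$-integral. The letters $[m_a]^{c_a}$ given by \eqref{eq:mc} are $N^\circ$-integral.

\begin{thm}
\label{thm:pres}
For every lattice $\Lambda$, the map $\pi$ is injective on $H(\Lambda,N^+)$.
\end{thm}

For the proof we sort the letters. Fix a total order on $N^+$ such that $n<m$ whenever $\deg n<\deg m$. A \emph{normal word} is a possibly empty product
\begin{align}
\label{eq:normal}
W=[k_1]^{a_1}\cdots[k_p]^{a_p}
\qquad(k_1<\dots<k_p,\ \deg k_i\leq\ell,\ a_i\neq0).
\end{align}

\begin{lem}
\label{lem:int}
Let $W$ be a normal word \eqref{eq:normal} with $\{\Lambda,k_i\}\subset\bbZ$ for all $i$. If $\pi(W)\in\pi(H(\Lambda,N^+))$, then all letters of $W$ are $\Lambda$-integral.
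\end{lem}

\begin{proof}
It is enough to show $a_1k_1\in\Lambda$, since we may then cancel the first letter and repeat. Let $\phi\colon N_\bbQ\to\bbQ$ be a linear map with $\phi(\Lambda)\subset\bbZ$. Consider the series $x\sum_kb_ky^k$ with $b_k\in\bbZ$, where the sum runs over those $k\in N^+\cup\{0\}$ with $\{\Lambda,k\}\subset\bbZ$. By \eqref{eq:x}, the set of these series is stable under $\Psi[n]^a$ whenever $[n]^a$ is $\Lambda$-integral. Hence $\pi(W)(x)$, which is defined up to degree $\ell$, has integer coefficients.

No $k_i$ has smaller degree than $k_1$, so the coefficient of $xy^{k_1}$ in $\pi(W)(x)$ is $\phi(a_1k_1)$. Thus $\phi(a_1k_1)\in\bbZ$ for all such $\phi$. Extending a basis of $\Lambda$ to a basis of $N_\bbQ$, we see that $a_1k_1\in\Lambda$.
\end{proof}

For $n,m\in N^+$, put $S(n,m)=\{in+jm\mid i,j\in\bbZ_{>0}\}$. We call the pair $(n,m)$ \emph{good} if, for every lattice $\Lambda$ and all $\Lambda$-integral letters $[n]^a$ and $[m]^b$,
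\begin{align*}
[n]^a[m]^b[n]^{-a}[m]^{-b}\in H(\Lambda,S(n,m)).
\end{align*}
Applying this condition with the exponents $a$ and $-a$, we obtain the following fact.
\begin{itemize}
\item[$(*)$] If $(n,m)$ is good and $S(n,m)\subset S$ for every $m\in S$, then every $\Lambda$-integral letter with vector $n$ normalizes $H(\Lambda,S)$.
\end{itemize}

\begin{lem}
\label{lem:sort}
Suppose that $S\subset N^+$ is closed under addition and that all pairs of vectors in $S$ are good. Then, for every lattice $\Lambda$, each element of $H(\Lambda,S)$ equals a normal word with vectors in $S$.
\end{lem}

\begin{proof}
List $S$ as $k_1<k_2<\cdots$, and put $S_i=\{k_i,k_{i+1},\dots\}$. For $j>i$ we have $S(k_i,k_j)\subset S_{i+1}$ by comparing degrees. So by $(*)$, each element of $H(\Lambda,S_i)$ lies in $[k_i]^aH(\Lambda,S_{i+1})$ for some $a$. Apply this for $i=1,2,\dots$ in turn. The process ends because $H(\Lambda,S_i)$ is trivial once $\deg k_i>\ell$.
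\end{proof}

\begin{lem}
\label{lem:good}
Every pair $(n_1,n_2)$ of vectors in $N^+$ is good.
\end{lem}

\begin{proof}
We use descending induction on $\deg(n_1+n_2)$. If this degree exceeds $2\ell$, the claim follows from \eqref{eq:R2}. If $c=\{n_2,n_1\}$ is zero, it follows from \eqref{eq:R3}. So assume $c\neq0$, and let $[n_1]^a$ and $[n_2]^b$ be $\Lambda$-integral. Then $ac=\{n_2,an_1\}$ and $bc=\{bn_2,n_1\}$ are integers. Hence the two letters are integer powers of $A=[n_1]^{1/c}$ and $B=[n_2]^{1/c}$, respectively.

We now change the lattice. Put
\begin{align*}
\Lambda'=\frac1c(\bbZ n_1+\bbZ n_2),\qquad S=S(n_1,n_2),\qquad K=H(\Lambda',S).
\end{align*}
The letters $A$ and $B$ are $\Lambda'$-integral, and $C=[n_1+n_2]^{1/c}$ lies in $K$. For $n\in S\cup\{n_1,n_2\}$ and $m\in S$, we have $S(n,m)\subset S$ and $\deg(n+m)>\deg(n_1+n_2)$. These pairs $(n,m)$ are good by the induction hypothesis. Therefore $A$ and $B$ normalize $K$ by $(*)$, and Lemma \ref{lem:sort} applies to $K$.

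The pentagon relation $BA=ACB$ shows that $A$ and $B$ commute modulo $K$. So the commutator of $[n_1]^a$ and $[n_2]^b$ lies in $K$, and it equals a normal word $W$ with vectors in $S$. Every $k\in S$ satisfies $\{\Lambda,k\}\subset\bbZ$, because $n_1$ and $n_2$ do. Also $W\in H(\Lambda,N^+)$, being a commutator of $\Lambda$-integral letters. By Lemma \ref{lem:int}, the letters of $W$ are $\Lambda$-integral. Thus $W\in H(\Lambda,S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
By Lemmas \ref{lem:sort} and \ref{lem:good}, every element of $H(\Lambda,N^+)$ equals a normal word $W$. If $\pi(W)=\rmid$, then Lemma \ref{lem:int} for the zero lattice shows that $W$ is empty.
\end{proof}

\subsection{Reduction of DIs}
Let $\calP_\ell$ be the $\bbQ$-vector space generated by symbols $\langle Y\rangle$ ($Y\in U$), subject to the truncation rules
\begin{align}
\label{eq:trunc}
\langle Y\rangle=\langle Y'\rangle\quad(Y-Y'\in\calF^{>\ell}),
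\qquad
\langle Y\rangle=0\quad(Y\in\calF^{>\ell}),
\end{align}
and the \emph{pentagon identity}
\begin{align}
\label{eq:five}
\langle u\rangle+\langle v(1+u)\rangle
=\langle v\rangle+\Bigl\langle\frac{uv}{1+v}\Bigr\rangle+\Bigl\langle\frac{u}{1+v+uv}\Bigr\rangle
\qquad(u,v\in U).
\end{align}
With $\tL(Y)$ in place of $\langle Y\rangle$, this is Abel's five-term relation in the form used in \cite{N24}. A sum of symbols vanishes in $\calP_\ell$ precisely when finitely many applications of the pentagon identity, together with truncation at degree $\ell$, turn it into zero. The same steps in reverse order construct the sum from zero. The second theorem therefore reads as follows.

\begin{thm}[{\cite[Theorem 4.6]{N24}}]
\label{thm:red}
For every admissible loop $\gamma$ for $\frakD$ and every $\ell$, we have
\begin{align*}
\sum_{a\in J_\ell}\epsilon_as_a\delta(t_an_a)\,\langle y_{z_a}[t_an_a]\rangle=0
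\quad\text{in }\calP_\ell.
\end{align*}
In other words, possibly infinitely many applications of the pentagon identity reduce the DI \eqref{eq:DI} to a trivial identity, and also construct it from one.
\end{thm}

\begin{proof}
The rule $g\langle Y\rangle=\langle g(Y)\rangle$ preserves \eqref{eq:trunc} and \eqref{eq:five}, and it defines an action of $G^{\leq\ell}$ on $\calP_\ell$. Following \eqref{eq:shift}, we let a letter $[n]^a$ act linearly on $\calP_\ell\oplus\bbQ w$, by $\Psi[n]^a$ on $\calP_\ell$ and by
\begin{align*}
[n]^a(w)=w+a\langle y^n\rangle.
\end{align*}

We check that this is an action of $H$. The relations \eqref{eq:R1}--\eqref{eq:R4} hold on $\calP_\ell$ because they hold in $G^{\leq\ell}$. On $w$, the relation \eqref{eq:R2} follows from \eqref{eq:trunc}. The relations \eqref{eq:R1} and \eqref{eq:R3} hold on $w$ because $\Psi[n]^a$ fixes $y^m$ when $\{n,m\}=0$. Write \eqref{eq:R4} as $A^{-1}B^{-1}=B^{-1}C^{-1}A^{-1}$, and put $u=y^{n_1}$ and $v=y^{n_2}$. Then
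\begin{align*}
c\bigl(w-A^{-1}B^{-1}(w)\bigr)&=\langle u\rangle+\langle A^{-1}(v)\rangle,\\
c\bigl(w-B^{-1}C^{-1}A^{-1}(w)\bigr)&=\langle v\rangle+\langle B^{-1}(uv)\rangle+\langle B^{-1}C^{-1}(u)\rangle.
\end{align*}
By \eqref{eq:ABC},
\begin{align*}
A^{-1}(v)=v(1+u),\quad
B^{-1}(uv)=\frac{uv}{1+v},\quad
B^{-1}C^{-1}(u)=\frac{u}{1+v+uv}.
\end{align*}
So \eqref{eq:R4} on $w$ is exactly the pentagon identity \eqref{eq:five}.

Now let $W=\prod_{a\in J_\ell}^{\leftarrow}[m_a]^{c_a}\in H(N^\circ,N^+)$. By consistency $\pi(W)=\rmid$, and so $W=1$ by Theorem \ref{thm:pres}. Telescoping as in \eqref{eq:step}, we obtain
\begin{align*}
\sum_{a\in J_\ell}c_a\bigl\langle g_{<a}^{-1}(y^{m_a})\bigr\rangle=w-W^{-1}(w)=0.
\end{align*}
It remains to apply $h$ and use \eqref{eq:ya}.
\end{proof}

\begin{rem}
The equality $W=1$ in this proof is the reducibility of the consistency relation itself \cite[Theorem III.5.17]{N23}. The ordering lemma also yields the positivity of the exponents in a CSD. We do not reprove that fact, and the arguments above do not depend on it.
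\end{rem}

\section{Examples: rank 2}

\subsection{General exchange matrix}
Let $r=2$ and $\{e_2,e_1\}=1$. For the element $g=\Psi[e_2]^{\delta_2}\Psi[e_1]^{\delta_1}$, Proposition \ref{prop:tele} gives
\begin{align}
\label{eq:rank2}
w-g^{-1}(w)=\delta_1\tL(y_1)+\delta_2\tL\bigl(y_2(1+y_1)^{\delta_1}\bigr).
\end{align}
The left side depends only on $g$. So every other factorization of $g$ of the form \eqref{eq:prod} expands the right side as a sum of dilogarithms. For $(\delta_1,\delta_2)=(2,2)$ and $(1,4)$, the infinite factorization given by the CSD yields the DIs of types $A_1^{(1)}$ and $A_2^{(2)}$ in \cite[\S5]{N24}.

\subsection{Type $B_2$}
This example, also treated in \cite[Example 4.7]{N24}, shows the change of lattice in Lemma \ref{lem:good}. Let $(\delta_1,\delta_2)=(1,2)$ and $\ell\geq3$, and put
\begin{align*}
A=[e_1]^1,\quad B=[e_2]^1,\quad C=[e_1+e_2]^1,\quad D=[e_1+2e_2]^1.
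\end{align*}
The letters $A$ and $B^2$ are integral for $\Lambda=N^\circ=\bbZ e_1\oplus2\bbZ e_2$. The letters $B$ and $C$ are not, but they are integral for $\Lambda'=N$. The pentagon relations $BA=ACB$ and $BC=CDB$ give
\begin{align*}
A^{-1}B^2AB^{-2}=CBCB^{-1}=C^2D.
\end{align*}
The letters $C^2$ and $D$ of this normal word are again $\Lambda$-integral, as Lemma \ref{lem:int} requires. Applying Proposition \ref{prop:tele} to both sides of the corresponding relation $B^2A=AC^2DB^2$ in $G$, we obtain
\begin{align*}
\tL(y_1)+2\tL(y_2(1+y_1))
&=2\tL(y_2)+\tL\Bigl(\frac{y_1y_2^2}{(1+y_2)^2}\Bigr)
+2\tL\Bigl(\frac{y_1y_2}{(1+y_2)^2+y_1y_2^2}\Bigr)\\
&\qquad+\tL\Bigl(\frac{y_1}{(1+y_2+y_1y_2)^2}\Bigr).
\end{align*}

\end{document}
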